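\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Closed geodesics for the Camassa-Holm equation]{Algebro-geometric description of the closed geodesics for the Camassa-Holm equation and their enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Camassa-Holm equation governs the geodesics of the right-invariant $H^1$ metric on the diffeomorphism group of the circle. It is shown that every closed geodesic is given by multi-dimensional theta functions on a hyperelliptic M-curve. More generally, a bounded conservative solution is algebro-geometric as soon as velocity and pressure are periodic along one particle path. On the circle $\R/\Z$ the closed geodesics form tori, each determined by a winding number and a convex lattice polygon, and they are dense among the geodesics which exist for all times. The logarithm of the number of tori of length at most $L$, and the largest genus among them, are both of exact order $L^{1/3}\log L$.
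\end{abstract}

\maketitle

\section{Introduction}

The Camassa-Holm (CH) equation
\begin{equation}
m_t+u\,m_x+2\,m\,u_x=0,\qquad m=u-u_{xx}, \label{CH}
\end{equation}
is an integrable equation \cite{FF} which arises in the theory of shallow water waves \cite{CH}. Its version with linear dispersion reduces to (\ref{CH}) in a moving frame. On the circle $\R/\ell\Z$ it also has a geometric meaning. Let $X(\xi,t)$ be the position of the particle with label $\xi$, so that $X_t=u(X,t)$. Then $t\mapsto X(\cdot,t)$ is a geodesic on the group of smooth orientation-preserving diffeomorphisms of the circle, for the right-invariant metric defined by the energy $\int(u^2+u_x^2)\ud x$; see \cite{Mis,Kou,CK}. The geodesic is closed if
\begin{equation}
X(\xi,t+T)=X(\xi,t)+q\ell \label{closed}
\end{equation}
for some $T>0$. The integer $q$, called the winding number, is its homotopy class.

Solutions of (\ref{CH}) in terms of theta functions were found by Alber and Fedorov \cite{AF} and studied by Gesztesy and Holden \cite{GH}. Kalla and Klein \cite{KK} obtained them from Fay's identity and showed that hyperelliptic M-curves lead to real solutions, either smooth or with cusps. They asked for a similar treatment of the generalization in \cite{CLZ,Fal}, whose real algebro-geometric solutions were later described in \cite{EGHKT}. The periodic problem with positive momentum $m$ was integrated by Constantin and McKean \cite{CM}, see also \cite{BKK}. In these works the algebro-geometric solutions are singled out by an assumption on the spectrum or on the Lax pair. It is natural to ask which property of the motion itself forces a solution to be of this kind. For tori of constant mean curvature and harmonic tori such a result is due to Pinkall and Sterling \cite{PS} and to Hitchin \cite{Hit}. On the geometric side, existence theorems for periodic geodesics of Sobolev metrics on diffeomorphism groups were recently proved by Bauer and Maier \cite{BM}. We are not aware of a description of all closed geodesics of the $H^1$ metric.

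The aim of this paper is to give such a description. We first show that a bounded conservative solution on the line is algebro-geometric if velocity and pressure are periodic along a single particle path (Theorem \ref{thm rigid}). No periodicity in $x$ and no sign of $m$ are assumed, and peakons, cusps and the two-component system are allowed. It follows that every closed geodesic is one of the smooth theta-functional solutions of \cite{AF,KK} (Theorem \ref{thm periodic}).

Each open spectral gap of a closed geodesic carries two positive integers, the numbers $n$ and $k_n$ of oscillations of the corresponding phase in space and in time. For $\ell\leq 3/2$, and thus on the standard circle $\R/\Z$, the points $(n,k_n)$ turn out to be the vertices of a convex polygon lying below a hyperbola. Together with $q$, this polygon determines the isospectral torus. Hence each homotopy class contains only finitely many tori of closed geodesics. Nevertheless the closed geodesics are dense among all geodesics which exist for all times (Theorem \ref{thm class}). Finally, let $N(q)$ be the number of tori with winding number $q$, and let $g_{\max}(q)$ be the largest genus among them. We prove (Theorem \ref{thm count}) that
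\begin{equation}
\log N(q)\asymp g_{\max}(q)\asymp q^{1/3}\log q,\qquad q\to\infty, \label{main}
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants. The length of a closed geodesic is comparable to $|q|$, so the same law holds in terms of the length.

The use of a monodromy matrix to obtain finite genus goes back to \cite{Hit}. Our proof that the frequency map is locally invertible follows the method of Krichever and of Bikbaev and Kuksin \cite{BiK}, which was used for a density theorem by Carberry and Schmidt \cite{CS}. For the Benjamin-Ono equation the frequency map was inverted globally in \cite{GKT}. Our global statements come from an obstacle problem on the comb domain of Marchenko and Ostrovskii \cite{MO}, for a function which resembles Baernstein's star function \cite{Bae}. The lattice point estimates are variants of those of Jarn\'ik \cite{Jar} and of B\'ar\'any and Vershik \cite{BV}. The order in (\ref{main}) is also that of the number of vertices of the integer hull of a hyperbola \cite{ABCS,BB}.

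The paper is organized as follows: section 2 collects facts on the Lax pair, the Weyl functions and the periodic spectrum. In section 3 we show that periodic particle motion forces finite genus, and we compute the frequencies. In section 4 the closed geodesics are related to convex lattice polygons and counted. Section 5 lists some open points.

\section{Weyl functions and spectral curves}

In this section we fix the class of solutions and recall the spectral theory of the CH equation. The spectral parameter is written either as $z$ or as $\lambda=1/z$.

\subsection{Conservative solutions}

Equation (\ref{CH}) is equivalent to $u_t+uu_x+\Pi_x=0$, where the pressure $\Pi$ satisfies $\Pi-\Pi_{xx}=u^2+\frac12u_x^2$. Solutions are continued through wave breaking in Lagrangian variables \cite{BC,HR,GHR}. The unknowns are the position $X$, the velocity $U$ and the energy density $H$, and
\begin{gather}
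X_t=U,\qquad U_t=-\widetilde\Pi,\qquad H_t=2(U^2-\Pi)U_\xi, \label{Lag}\\
\Pi(\xi)=\frac12\int_\R e^{-|X(\xi)-X(\xi')|}\left(U^2X_\xi+\tfrac12H\right)(\xi')\ud\xi'. \label{press}
\end{gather}
Here $\widetilde\Pi$ is the same integral with the additional factor $\operatorname{sign}(\xi'-\xi)$. Thus $\Pi_\xi=\widetilde\Pi X_\xi$ and $\widetilde\Pi_\xi=(\Pi-U^2)X_\xi-H/2$.

By a \textit{bounded conservative solution} we mean a solution of (\ref{Lag}) on $\R\times\R$ with the following properties. The map $t\mapsto(X,U,H)$ is $C^1$ with values in $W^{1,\infty}_{\rm loc}\times W^{1,\infty}_{\rm loc}\times L^\infty_{\rm loc}$, and $t\mapsto\Pi$ is continuous with values in $W^{1,\infty}_{\rm loc}$. One has $X_\xi\geq0$, $H\geq0$, $U_\xi^2\leq X_\xi H$, and $X\to\pm\infty$ as $\xi\to\pm\infty$. The functions $U$ and $\Pi$ are bounded for $t$ in bounded intervals. A smooth solution on the circle is of this kind, with $H=u_x^2X_\xi$. The two-component system with density $\varrho$ corresponds to $H=(u_x^2+\varrho^2)X_\xi$.

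A direct computation shows that (\ref{Lag}) implies $A_t-B_\xi+[A,B]=0$ for the matrices
\begin{equation}
A=\begin{pmatrix} zU_\xi& X_\xi\\ (\frac14-zU)X_\xi-z^2H&-zU_\xi\end{pmatrix},\qquad
B=\begin{pmatrix}0&-\frac\lambda2\\ -\frac\lambda8+\frac U2-z(U^2-\Pi)&0\end{pmatrix}. \label{AB}
\end{equation}
So the equations $\Psi_\xi=A\Psi$ and $\Psi_t=B\Psi$ for $\Psi=(\psi,\phi)^t$ have a common fundamental matrix, holomorphic in $z\neq0$. For a smooth solution of (\ref{CH}) one has $\phi=\psi_x-zu_x\psi$, and one recovers the Lax pair of \cite{CH},
\begin{equation}
\psi_{xx}=\left(\tfrac14-zm\right)\psi,\qquad \psi_t=-\left(\tfrac\lambda2+u\right)\psi_x+\tfrac12u_x\psi. \label{Lax}
\end{equation}

\subsection{Weyl functions}

A Herglotz function is a holomorphic function on $\C\setminus\R$, symmetric under complex conjugation, with non-negative imaginary part in the upper half-plane. Statements like the following are well known, see \cite{EK,EGHKT}. We include a proof for the present class of solutions.

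\begin{proposition}\label{prop Weyl}
For small $z\neq0$, the equation $\Psi_\xi=A\Psi$ has a solution tending to zero as $\xi\to\mp\infty$, unique up to a factor. The ratios $r_\pm=\phi/\psi$ for these solutions are holomorphic near $z=0$, uniformly for $\xi\in\R$ and bounded $t$, with $r_\pm=\pm\frac12+O(z)$. They satisfy
\begin{equation}
r^2=\tfrac14+z\,(2r_t-U)+2z^2(U^2-\Pi). \label{Ricc}
\end{equation}
Moreover $\pm\lambda r_\pm$ extend to Herglotz functions of $\lambda$.
\end{proposition}

\begin{proof}
Put $r_+=\frac12+w$. The Riccati equation in $\xi$ is satisfied if
\[
w(\xi)=-\int_{-\infty}^\xi e^{X(\xi')-X(\xi)}\left[w^2X_\xi+zUX_\xi+z(1+2w)U_\xi+z^2H\right](\xi')\ud\xi'.
\]
With this exponential weight the integral of $X_\xi$ equals $1$. The integrals of $H$ and of $|U_\xi|\leq X_\xi+H$ are uniformly bounded by (\ref{press}). For small $z$ the right-hand side is therefore a contraction of the ball $\sup|w|\leq\frac14$, depending holomorphically on $z$. The function $r_-$ is obtained in the same way by integrating from $+\infty$. The solutions $\Psi_\pm$ with $\psi_\pm=\exp\int(r_\pm X_\xi+zU_\xi)\ud\xi$ decay exponentially in $X$ at $\mp\infty$ and grow at $\pm\infty$, which gives uniqueness. Since $B$ is bounded in $\xi$, the evolution $\Psi_t=B\Psi$ preserves decay. Hence $r_\pm$ satisfy the Riccati equation in $t$, which is (\ref{Ricc}).

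For any solution, with $\chi=\lambda\phi$,
\[
\partial_\xi\Im(\chi\bar\psi)=-\Im z\left[\tfrac14|\lambda|^2X_\xi|\psi|^2+H|\psi|^2+2U_\xi\Re(\chi\bar\psi)+X_\xi|\chi|^2\right].
\]
The bracket is non-negative because $U_\xi^2\leq X_\xi H$. So $\lambda\phi/\psi$ at $\xi$ is a Herglotz function of $\lambda$ for the solution with $\psi(\xi_1)=0$, where $X(\xi_1)<X(\xi)$. Expanding this solution in $\Psi_\pm$, one sees that this function tends to $\lambda r_+$ for large $|\lambda|$ as $\xi_1\to-\infty$. Vitali's theorem gives the extension. The case of $r_-$ is analogous.
\end{proof}

For a smooth solution of (\ref{CH}), the function $G=1/(r_+-r_-)$ is the product $\psi_+\psi_-$ divided by the Wronskian. Therefore (\ref{Lax}) gives
\begin{equation}
2GG_{xx}-G_x^2-(1-4zm)G^2=-1,\qquad \dot G=-\tfrac\lambda2G_x+u_xG, \label{G}
\end{equation}
where the dot stands for $\partial_t+u\partial_x$. In particular $G=1+2uz+O(z^2)$.

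\subsection{The periodic spectrum}

Let $m>0$ be smooth and $\ell$-periodic. The solution with this initial momentum exists for all times and keeps $m>0$ \cite{CE}. The flow preserves the trace $\Delta(z)=2\cosh p$ of the monodromy matrix of the first equation in (\ref{Lax}). Expanding $p=\int_0^\ell r_+\ud x$ at $z=0$, one finds
\begin{equation}
p=\frac\ell2-\frac M\lambda-\frac E{\lambda^2}+O(\lambda^{-3}),\qquad M=\int_0^\ell u\ud x,\quad E=\int_0^\ell(u^2+u_x^2)\ud x. \label{pexp}
\end{equation}
The Green's function of $1-\partial_x^2$ and the Cauchy-Schwarz inequality give
\begin{equation}
\frac{M}{2\sinh(\ell/2)}\leq u\leq\frac M2\coth\frac\ell2,\qquad \frac{M^2}\ell\leq E\leq\frac{M^2}2\coth\frac\ell2. \label{bounds}
\end{equation}

The Liouville transformation, with new variable $\int\sqrt m\ud x$, turns the spectral problem into Hill's equation with a smooth potential and positive spectrum. Every such Hill equation arises in this way, $x$ being the logarithm of the ratio of the two Floquet solutions at $z=0$; see \cite{McK2}. Adding a constant to the potential and rescaling it, one can prescribe $\ell$ and $M$. The theory of Hill's equation \cite{MO,KP} thus yields the following facts, see also \cite{CM,BKK}.

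\begin{proposition}\label{prop Hill}
\begin{enumerate}
\item The function $\Delta$ is entire of order $\frac12$ and has only positive zeros. The spectrum $\{-2\leq\Delta\leq2\}$ consists of bands on the positive half-line, separated by gaps numbered $n=1,2,\ldots$, which may be closed. Let $J$ be the set of indices of the open gaps. The momenta with finite $J$, called finite-gap, are dense in the $C^\infty$ topology among the positive ones.
\item Let $J$ be finite. Then $\lambda\mapsto p=s+\ii\sigma$ maps the upper half-plane conformally onto the comb
\[
\{s>0,\ \sigma>0\}\setminus\textstyle\bigcup_{n\in J}\{0<s\leq h_n,\ \sigma=\pi n\}.
\]
The bands go to the axis $s=0$, the gaps to the slits, and $\lambda=0$ to infinity. Every $h\in[0,\infty)^J$ and every $M>0$ occur, where $h_n=0$ means that the gap is closed. The pair $(h,M)$ determines the edges of the gaps, which depend continuously on it.
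\item Let $J$ have $g$ elements. Write the spectrum in the variable $\lambda$ as the interval $[0,\lambda_0]$ with the gaps $I_n=(\lambda_n^-,\lambda_n^+)$ removed, and put
\begin{equation}
y^2=R(\lambda)=\lambda(\lambda-\lambda_0)\prod_{n\in J}(\lambda-\lambda_n^-)(\lambda-\lambda_n^+), \label{curve}
\end{equation}
with $y\sim\lambda^{g+1}$ on the first sheet. Then $G=\lambda F/y$, where $F=\prod_{n\in J}(\lambda-\mu_n)$ and $\mu_n\in\overline{I_n}$. The point $\hat\mu_n=(\mu_n,-\mu_nF_x(\mu_n))$ lies on the oval $\mathcal A_n$ over $\overline{I_n}$. The values of the $\hat\mu_n$ at $x=0$ identify the set of momenta having this spectrum with the torus $\prod_n\mathcal A_n$.
\end{enumerate}
\end{proposition}

The curve (\ref{curve}) is an M-curve of genus $g$. Note that $I_n$ moves towards $0$ as $n$ increases, and that $R>0$ on the gaps. The quasi-momentum is the Abelian integral
\begin{equation}
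\mathrm dp=\frac{MP(\lambda)}{\lambda y}\ud\lambda,\qquad P=\prod_{n\in J}(\lambda-c_n), \label{dp}
\end{equation}
where $c_n\in I_n$ corresponds to the tip of the slit. Let $\Sigma$ be the sum of the roots of $R$. From (\ref{G}) and (\ref{pexp}) one gets
\begin{equation}
u=\frac\Sigma4-\frac12\sum_n\mu_n,\qquad m=-\frac{R'(0)}{4F(0)^2},\qquad K:=\frac\Sigma2-\sum_nc_n=\frac{2E}M, \label{trace}
\end{equation}
and the Dubrovin equations
\begin{equation}
\partial_x\mu_n=\frac{y(\hat\mu_n)}{\mu_nF'(\mu_n)},\qquad \dot\mu_n=-\frac{y(\hat\mu_n)}{2F'(\mu_n)}. \label{Dub}
\end{equation}

\section{Periodic particle motion and algebro-geometric solutions}

In this section we show that one periodic particle suffices to make a solution algebro-geometric. For smooth solutions on the circle we then express the periodicity in terms of the spectral curve.

\subsection{Polynomial solutions of the Lax equations}

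As usual \cite{GH,EGHKT}, a solution is called \textit{algebro-geometric} if the equations
\begin{equation}
\mathcal L_\xi=[A,\mathcal L],\qquad \mathcal L_t=[B,\mathcal L] \label{LaxL}
\end{equation}
have a traceless solution which is a polynomial in $\lambda$ of bounded degree, with $\det\mathcal L\not\equiv0$. The determinant is then independent of $\xi$ and $t$. It defines a hyperelliptic spectral curve, which may be singular.

\begin{theorem}\label{thm rigid}
Consider a bounded conservative solution, and assume that $U(\xi_0,t)$ and $\Pi(\xi_0,t)$ are $T$-periodic in $t$ for one label $\xi_0$. Then the solution is algebro-geometric. For all $\xi$ and $t$, the Weyl functions $r_\pm$ are the two branches of a rational function on the spectral curve.
\end{theorem}

\begin{proof}
By (\ref{Ricc}), each Taylor coefficient of $r_\pm$ at $z=0$ is determined by $U$, $\Pi$, the preceding coefficients and their time derivatives, all taken at the same label. Hence $r_\pm(\xi_0,t)$ are $T$-periodic.

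At $\xi_0$ the equation $\Psi_t=B\Psi$ reads $\psi_t=-\lambda\phi/2$ and
\[
\psi_{tt}=\left(\frac{\lambda^2}{16}-\frac{\lambda U}4+\frac{U^2-\Pi}2\right)\psi.
\]
Let $\mathcal M$ be its monodromy matrix over $[0,T]$, acting on $(\psi,\psi_t)^t$. It is entire in $\lambda$, and $\mathcal M_{12}>0$ for large real $\lambda$. Put $f_\pm=-\lambda r_\pm(\xi_0,0)/2$. For large $|\lambda|$ the vectors $(1,f_\pm)^t$ are independent eigenvectors of $\mathcal M$, so that
\[
f_++f_-=\frac{\mathcal M_{22}-\mathcal M_{11}}{\mathcal M_{12}},\qquad f_+f_-=-\frac{\mathcal M_{21}}{\mathcal M_{12}}.
\]
The right-hand sides are meromorphic in $\C$. The left-hand sides are meromorphic at $\lambda=\infty$ by Proposition \ref{prop Weyl}. So both are rational functions.

Choose a polynomial $a\not\equiv0$ such that $a\,(r_++r_-)$ and $a\,r_+r_-$ are polynomials in $\lambda$ at $(\xi_0,0)$. Put $\tilde y=a\,(r_+-r_-)(\xi_0,0)$; its square is a polynomial. Define
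\begin{equation}
\mathcal L=\frac{\tilde y}{r_+-r_-}\begin{pmatrix}-r_+-r_-&2\\-2r_+r_-&r_++r_-\end{pmatrix}. \label{L}
\end{equation}
This matrix has the eigenvectors $(1,r_\pm)^t$ with the eigenvalues $\pm\tilde y$. Therefore it is obtained from the polynomial matrix $\mathcal L(\xi_0,0)$ by conjugation with the fundamental matrix. So it solves (\ref{LaxL}) and is holomorphic in $\lambda\in\C\setminus\{0\}$. By (\ref{L}) it has a pole of bounded order at infinity.

It remains to exclude an essential singularity at $\lambda=0$. By analytic continuation, (\ref{L}) holds in both half-planes. The functions $\pm\lambda r_\pm$ and $-1/(\lambda r_+-\lambda r_-)$ are Herglotz, and thus $O(|\Im\lambda|^{-1})$ for $|\lambda|\leq1$. Hence $\|\mathcal L\|\leq C|\Im\lambda|^{-4}$ there. For small real $\rho\neq0$, apply the maximum principle to $((\lambda-\rho)^2-\rho^2/4)^4\mathcal L$ in the disc $|\lambda-\rho|\leq|\rho|/2$. On its boundary the scalar factor has modulus $|\rho\Im\lambda|^4$. This gives $\|\mathcal L\|\leq C'|\rho|^{-4}$ for $|\lambda-\rho|\leq|\rho|/4$. Altogether $\mathcal L=O(|\lambda|^{-4})$ near $0$, so $\lambda^4\mathcal L$ is a polynomial.
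\end{proof}

\subsection{Frequencies and periodicity conditions}

On the curve (\ref{curve}) we introduce the quasi-energy
\begin{equation}
\Omega=\int_{\lambda_0}^\lambda\frac{Q(\lambda)}{4y}\ud\lambda,\qquad Q=\lambda^{g+1}-\frac\Sigma2\lambda^g+\cdots, \label{Om}
\end{equation}
where the polynomial $Q$ is fixed by the conditions $\int_{I_n}\mathrm d\Omega=0$. There is no residue at infinity. So $\Omega$ is real on $\R\setminus[0,\lambda_0]$ and purely imaginary on the bands, and its imaginary part is constant on the upper side of each gap. We define $\kappa_n$ and $v$ by
\begin{equation}
\kappa_n=\Im\Omega|_{I_n+\ii0},\qquad \Omega=\frac\lambda4-\frac v2+O(\lambda^{-1}). \label{kv}
\end{equation}

The polynomial $Q$ has a zero in each gap and one further real zero $d_0$. Counting signs, one sees that the derivative of $\Im\Omega(\lambda+\ii0)$ has the sign of $d_0-\lambda$ on all bands. Since $\Im\Omega$ vanishes at $0$ and at $\lambda_0$, it is positive in between. Thus $\kappa_n>0$, and $\Im\Omega>0$ in the upper half-plane.

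We orient $\mathcal A_n$ from left to right on the first sheet, and normalize the holomorphic differentials by $\oint_{\mathcal A_j}\omega_n=2\ii\pi\delta_{jn}$. Let $\Theta$ be the corresponding Riemann theta function. Let $\mathbf r$ be the integral of $\omega=(\omega_n)$ between the two points at infinity, taken from the first sheet to the second along the negative real axis. The following formula is that of \cite{AF,KK}. We rederive it in order to identify its constants with (\ref{kv}).

\begin{proposition}\label{prop theta}
Let $u$ be a solution with positive finite-gap momentum. There is a particle label $\eta$ such that $u=\partial x/\partial t$ at fixed $\eta$, where
\begin{equation}
x=\alpha\eta+vt+\zeta+\ln\frac{\Theta(\mathbf Z+\frac{\mathbf r}2)}{\Theta(\mathbf Z-\frac{\mathbf r}2)},\qquad \mathbf Z=\mathbf Z_0+\mathbf V\eta-2\ii\boldsymbol\kappa t. \label{theta}
\end{equation}
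Here $\boldsymbol\kappa=(\kappa_n)$, and $\alpha,\zeta,\mathbf Z_0,\mathbf V$ are constants. The logarithm is a continuous function on the torus $\prod_n\mathcal A_n$. In particular $v$ is the mean velocity of every particle.
\end{proposition}

\begin{proof}
By (\ref{trace}), the form $\mathrm d\eta=(\mathrm dx-u\ud t)/F(0)$ is a constant multiple of the closed form $\sqrt m\,(\mathrm dx-u\ud t)$. So $\eta$ is a particle label. Let $\varpi=\nu(\lambda)\ud\lambda/y$ with $\deg\nu\leq g$. Write $\varpi=(\alpha_0\lambda^{-1}+\alpha_1\lambda^{-2}+\cdots)\ud\lambda$ at infinity on the first sheet. Equations (\ref{Dub}), (\ref{trace}) and the residue theorem for $\nu/(\lambda F)$ and $\nu/F$ give
\[
\mathrm d\sum_n\int^{\hat\mu_n}\varpi=\alpha_0\ud x-\tfrac12\alpha_1\ud t-\nu(0)\ud\eta.
\]
The form $\Omega\varpi$ has no jump across the bands, and its jump across $I_n$ is $2\ii\kappa_n\varpi$. Contracting a large circle onto $[0,\lambda_0]$, one gets $\frac12\alpha_1-v\alpha_0=-\frac1\pi\sum_n\kappa_n\oint_{\mathcal A_n}\varpi$. Hence
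\begin{equation}
\mathrm d\sum_n\int^{\hat\mu_n}\varpi=\alpha_0(\mathrm dx-v\ud t)+\frac1\pi\sum_n\kappa_n\oint_{\mathcal A_n}\varpi\ \mathrm dt-\nu(0)\ud\eta. \label{lin}
\end{equation}

Taking $\varpi=\omega_j$ shows that the Abel image of $\sum_n\hat\mu_n$ is linear in $\eta$ and $t$, with time derivative $2\ii\boldsymbol\kappa$. We let $-\mathbf Z$ be this image plus the vector of Riemann constants, with base point $(0,0)$. Next take the differential with $\alpha_0=1$ and vanishing $\mathcal A$-periods. Its Abelian sum is single-valued on the torus, and by (\ref{lin}) it equals $x-vt-\nu(0)\eta$ up to a constant. By Riemann's formula for integrals of the third kind \cite{Fay}, it also equals the logarithm in (\ref{theta}) up to a constant.
\end{proof}

The Abel map identifies $\prod_n\mathcal A_n$ with a translate of $\ii\R^g/2\ii\pi\Z^g$, and one turn of $\hat\mu_n$ increases its $n$-th component by $2\ii\pi$. With this we can characterize periodic motion.

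\begin{theorem}\label{thm periodic}
Let $u\not\equiv0$ be a smooth solution of (\ref{CH}) on $\R/\ell\Z\times\R$, and let $T>0$. The following statements are equivalent.
\begin{enumerate}
\item Velocity and pressure are $T$-periodic along one particle path.
\item There is a constant $D$ such that $X(\xi,t+T)=X(\xi,t)+D$ for all $\xi$ and $t$.
\item Up to the symmetry $u(x,t)\to-u(x,-t)$, the momentum is positive and finite-gap, and the numbers $k_n=T\kappa_n/\pi$, $n\in J$, are integers.
\end{enumerate}
In this case $u$ is given by (\ref{theta}), and $D=vT$ when $m>0$. In particular every non-constant closed geodesic is a theta-functional solution on a hyperelliptic M-curve.
\end{theorem}

\begin{proof}
Assume (1). By (\ref{L}), multiplying $G$ by a suitable function of $z$ alone gives a polynomial $\widetilde F=fz^d+f_1z^{d-1}+\cdots$ with smooth coefficients. We fix $t$ and take $f\not\equiv0$. By (\ref{G}),
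\[
2\widetilde F\widetilde F_{xx}-\widetilde F_x^2-(1-4zm)\widetilde F^2
\]
is independent of $x$, and $\widetilde F_{xxx}-(1-4zm)\widetilde F_x+2zm_x\widetilde F=0$. The coefficient of $z^{2d+1}$ in the first expression shows that $mf^2$ is constant.

Suppose that this constant is zero. Then $m=0$ on the open set $\{f\neq0\}$, and the coefficient of $z^d$ in the second equation gives $f_{xxx}=f_x$ there. The same equation holds in the interior of $\{f=0\}$, and hence everywhere by continuity. So $f$ has isolated zeros and $m\equiv0$, which is excluded. Thus $m$ has no zeros, and we may assume $m>0$.

In the periodic problem $G^2$ is the square of an entry of the monodromy matrix divided by $\Delta^2-4$. So each edge of an open gap is a zero or pole of odd order of $G^2$. Since $G^2$ is rational, $J$ is finite. The proof of Theorem \ref{thm rigid} shows that $G$ is $T$-periodic along the given path. By (\ref{Dub}) the points $\hat\mu_n$ are $T$-periodic as well. Hence $2\ii\boldsymbol\kappa T\in2\ii\pi\Z^g$, which proves (3).

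If (3) holds, then (\ref{theta}) gives (2) with $D=vT$. Finally, (2) implies $u(x+D,t+T)=u(x,t)$, and therefore (1).
\end{proof}

\section{Closed geodesics and convex lattice polygons}

From now on closed geodesics are taken with period $T=1$ and modulo relabelling of the particles. Since $u$ has a strict sign, $q\neq0$ for non-constant geodesics, and by time reversal we may assume $q\geq1$. By Theorem \ref{thm periodic}, the closed geodesics with winding number $q$ fill whole isospectral tori, namely those with
\begin{equation}
v=q\ell,\qquad \kappa_n=\pi k_n,\quad k_n\in\N\quad(n\in J). \label{cond}
\end{equation}
We call $\{(n,k_n):n\in J\}$ the \textit{polygon} of the torus. The empty polygon corresponds to the rigid rotation. By (\ref{bounds}), the momentum $M$ and the length $\sqrt E$ are both comparable to $q$.

\subsection{A harmonic function on the comb}

Let $(h,M)\in[0,\infty)^J\times(0,\infty)$. We regard $\Omega$ as a function of $p=s+\ii\sigma$ and put $\kappa(\sigma)=\Im\Omega(\ii\sigma)$. Then $\kappa_n=\kappa(\pi n)$ for open gaps, and we use this as the definition of $\kappa_n$ for closed gaps.

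The numbers $\kappa_n$ and $v$ are continuous in $(h,M)$, also where gaps close. Indeed, $Q$ has a zero in each gap and the sum of its zeros is $\Sigma/2$. So $Q$ stays bounded, and $Q/y$ is uniformly integrable on the bands. Any limit of $Q$ vanishes at the collapsed gaps and satisfies the normalization on the others, so it defines the differential $\mathrm d\Omega$ of the limiting spectrum.

Our main tool is the function
\begin{equation}
W(s,\sigma)=\Im\int_{0}^{p}\Omega\ud p. \label{W}
\end{equation}

\begin{proposition}\label{prop W}
The function $W$ is continuous in the open quadrant and harmonic off the slits, with $W_s=\Im\Omega$ and $W_\sigma=\Re\Omega$. One has $0\leq W\leq\pi M/4$, and
\begin{equation}
W(0,\sigma)=0,\qquad W(s,0)=\frac{\pi M}4\,\mathbf 1_{\{s>\ell/2\}},\qquad W(s,\pi n)=\kappa_ns\quad(s\leq h_n). \label{Wb}
\end{equation}
In particular $\kappa_nh_n\leq\pi M/4$.
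\end{proposition}

\begin{proof}
The form $\Omega\ud p$ is real on the bands and on $\R\setminus[0,\lambda_0]$. Its imaginary part on both sides of the $n$-th slit is $\kappa_n\ud s$. At infinity it behaves like $M\ud\lambda/(4\lambda)$. This gives (\ref{Wb}). Near $\lambda=0$ the form is meromorphic in $\lambda$, with at most a simple pole and real coefficients. So $W$ is bounded and tends to $\pi M/4$ as $s\to\infty$ with $\sigma$ fixed. Since $W_s>0$, the inequalities follow.
\end{proof}

Below we apply the maximum principle to bounded functions, for which the boundary points $\ell/2$ and $\infty$ can be disregarded. The frequencies can be prescribed in the following weak sense.

\begin{proposition}\label{prop exist}
Let $J$ be finite and let $\kappa_n^*>0$ for $n\in J$. For every $M>0$ there is $h\in[0,\infty)^J$ such that
\begin{equation}
\kappa_n\leq\kappa_n^*\quad\text{for all }n\in J,\qquad \kappa_n=\kappa_n^*\quad\text{if }h_n>0. \label{compl}
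\end{equation}
For every $v^*>0$ there is a pair $(h,M)$ satisfying (\ref{compl}), $v=v^*$ and $M\geq v^*\tanh(\ell/2)$.
\end{proposition}

\begin{proof}
Choose $\bar h$ with $\bar h\kappa_n^*>\pi M/4$ for all $n\in J$. Send $h\in[0,\bar h]^J$ to the point of this cube nearest to $(h_n+\kappa_n-\kappa_n^*)_{n\in J}$. By Brouwer's theorem there is a fixed point. If $h_n=\bar h$ there, then $\kappa_n\geq\kappa_n^*$, contrary to Proposition \ref{prop W}. The remaining alternatives give (\ref{compl}).

For the second claim let $M$ vary between $M_-=v^*\tanh(\ell/2)$ and $M_+=4v^*\sinh(\ell/2)$, choose $\bar h$ for $M_+$, and add the component $M\mapsto M+v^*-v$. Since $v$ is a mean value of $u$, (\ref{bounds}) gives $v<v^*$ at $M_-$ and $v>v^*$ at $M_+$. So $v=v^*$ at a fixed point.
\end{proof}

\subsection{Convexity and the frequency map}

In this subsection $\ell\leq3/2$, so that $\ell\tanh(\ell/2)<1$. By (\ref{dp}), (\ref{trace}) and (\ref{Om}),
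\begin{equation}
V:=\frac{\lambda Q}P=4M\,\frac{\mathrm d\Omega}{\mathrm dp}=\lambda^2-K\lambda+\mathrm{const}+\sum_n\frac{\rho_n}{\lambda-c_n},\qquad \rho_n=\frac{c_nQ(c_n)}{P'(c_n)}, \label{V}
\end{equation}
where the sum runs over the open gaps.

\begin{proposition}\label{prop convex}
Let $\ell\leq3/2$. Then all $\rho_n$ are positive, and the following hold.
\begin{enumerate}
\item The function $W$ is subharmonic in the quadrant.
\item For every $n\geq1$ one has $W(s,\pi n)\leq\kappa_ns$, with equality exactly for $s\leq h_n$.
\item The function $\kappa$ is strictly convex and decreasing for $\sigma\geq\pi/2$, and $\kappa(\sigma)\leq M/(2\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Delta(z)=\Delta(0)\prod_j(1-z/z_j)$ with $z_j>0$. By (\ref{pexp}), $\sum_j1/z_j=M\tanh(\ell/2)$. For $|\lambda|>M\tanh(\ell/2)$ we get $|\arg\Delta|\leq\sum_j\arcsin(|z|/z_j)<\pi/2$. So $\cos\sigma>0$ in this region, and $\sigma<\pi/2$ by connectedness. Using (\ref{bounds}) we conclude that
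\begin{equation}
\sigma\geq\frac\pi2\quad\Longrightarrow\quad|\lambda|\leq M\tanh\frac\ell2<\frac M\ell\leq\frac K2. \label{small}
\end{equation}
In particular all gaps lie to the left of $K/2$.

On $I_n$ write $\mathrm dp=\pm(\lambda-c_n)w_n\ud\lambda$ with $w_n>0$, and put $V_n=V-\rho_n/(\lambda-c_n)$. Both $\mathrm dp$ and $V\ud p$ have integral zero over $I_n$. Integrating $(V-V_n(c_n))\ud p$ therefore gives
\[
\rho_n\int_{I_n}w_n\ud\lambda=\int_{I_n}(\lambda-c_n)^2w_n\Big[K-\lambda-c_n+\sum_{j\neq n}\frac{\rho_j}{(\lambda-c_j)(c_n-c_j)}\Big]\ud\lambda.
\]
Here $K-\lambda-c_n$ and the denominators are positive. So if all $\rho_j$ are non-negative, then all are positive. The set where they are all positive is thus open and closed in the connected space $(0,\infty)^J\times(0,\infty)$ of pairs $(h,M)$. As $h\to0$ with $M$ fixed, all $\rho_j$ tend to $0$, because $Q$ vanishes in each gap. The bracket is then positive by (\ref{small}). So this set is not empty, and $\rho_n>0$ always.

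It follows from (\ref{V}) that $\Im V<0$ for $\Im\lambda>0$ and $\Re\lambda<K/2$. Likewise $V$ and $V_n$ are strictly decreasing on real intervals to the left of $K/2$ which contain none of their poles. Since $4MW_{ss}=\Im V$, the function $W(\cdot,\pi n)$ is strictly concave for $s>h_n$. It equals $\kappa_ns$ for $s\leq h_n$, and $W_s(h_n,\pi n)=\kappa_n$. This proves (2).

For $0<s<h_n$, let $\lambda'<c_n<\lambda''$ be the two points of $I_n$ with $\Re p=s$. They belong to the upper and the lower side of the slit, respectively. The jump of $W_\sigma$ across the slit is $j(s)=\Re\Omega(\lambda')-\Re\Omega(\lambda'')$. It vanishes at $s=0$ and at $s=h_n$, and
\[
4Mj'(s)=V_n(\lambda')-V_n(\lambda'')-\rho_n\Big(\frac1{c_n-\lambda'}+\frac1{\lambda''-c_n}\Big).
\]
As $s$ increases, $\lambda'$ increases and $\lambda''$ decreases. So $j$ is strictly concave, whence $j>0$ and $j'(0)>0$. The gradient of $W$ is bounded near the slits, so the Laplacian of $W$ is the measure $j\ud s$ on the slits. This proves (1).

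On the bands $4M\kappa'(\sigma)=V$, and $\sigma$ is a decreasing function of $\lambda$. So $\kappa'$ is strictly increasing between the slits for $\sigma\geq\pi/2$. At a slit it has the positive jump $j'(0)$. Thus $\kappa$ is strictly convex. By (1), (\ref{Wb}) and the maximum principle, $W\leq\frac M2\arctan(s/\sigma)$. Differentiating at $s=0$ gives $\kappa\leq M/(2\sigma)$. Being convex, positive and tending to zero, $\kappa$ is decreasing.
\end{proof}

Denote by $\mathcal S_J=(0,\infty)^J\times(0,\infty)$ the set of spectra $(h,M)$ whose open gaps are exactly those in $J$.

\begin{proposition}\label{prop local}
For $\ell\leq3/2$ the frequency map $(\boldsymbol\kappa,v):\mathcal S_J\to\R^{g+1}$ is a local homeomorphism.
\end{proposition}

\begin{proof}
Let the $2g+1$ non-zero roots of $R$ vary freely. Define $p$ by (\ref{dp}) and the conditions $\int_{I_n}\mathrm dp=0$, $p(\lambda_0)=0$, $p(\infty)=\ell/2$. It maps the upper half-plane onto a comb with slits at some heights $\sigma_n$. By Proposition \ref{prop Hill}, $\mathcal S_J$ is the subset where $\sigma_n=\pi n$. So it suffices to show that the analytic map from the roots to $(\sigma_n,\kappa_n,v)\in\R^{2g+1}$ has an injective differential at the points of $\mathcal S_J$.

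Let $\delta$ be a variation with $\delta\sigma_n=\delta\kappa_n=\delta v=0$. The variations $\delta p$ and $\delta\Omega$ at fixed $\lambda$ have no jump across the gaps and change sign across the bands. Both are $O(\lambda^{-1})$ at infinity. At the origin $\delta p=O(\lambda^{-1/2})$ and $\delta\Omega=O(\lambda^{1/2})$. At a non-zero root $\lambda_*$ of $R$, with primes denoting derivatives in $\lambda$,
\begin{equation}
\delta p=-p'\,\delta\lambda_*+O(|\lambda-\lambda_*|^{1/2}),\qquad \delta\Omega=-\Omega'\,\delta\lambda_*+O(|\lambda-\lambda_*|^{1/2}). \label{edge}
\end{equation}
Hence $\delta p=S_1/y$ and $\delta\Omega=\lambda S_2/(4My)$, with polynomials of degrees $\deg S_1\leq g$ and $\deg S_2\leq g-1$. By (\ref{edge}) the function $\Omega'\delta p-p'\delta\Omega=(S_1Q-S_2P)/(4R)$ is regular at every $\lambda_*$. Therefore
\begin{equation}
S_1Q-S_2P=c\,R/\lambda \label{Bez}
\end{equation}
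for some constant $c$.

The two highest coefficients in (\ref{Bez}) give $S_1=c\,(\lambda^g-\frac\Sigma2\lambda^{g-1}+\cdots)$. The residues of $S_1/P$ thus add up to $-cK$. On the other hand, (\ref{Bez}) gives $S_1(c_n)=cR(c_n)/(\rho_nP'(c_n))$. Consequently
\[
c\,\Big[K+\sum_n\frac{R(c_n)}{\rho_nP'(c_n)^2}\Big]=0.
\]
All terms in the bracket are positive, so $c=0$. Then $S_1$ has degree less than $g$ and vanishes at all $c_n$. Hence $\delta p=0$, and $\delta\lambda_*=0$ by (\ref{edge}).
\end{proof}

\subsection{Classification and density}

We can now describe the closed geodesics on a circle of length at most $3/2$.

\begin{theorem}\label{thm class}
Let $\ell\leq3/2$.
\begin{enumerate}
\item The polygon of a closed geodesic with winding number $q\geq1$ is the set of vertices of a strictly convex, decreasing polygonal line, and
\begin{equation}
n\,k_n\leq\frac M{2\pi^2}\leq\frac{\ell\sinh(\ell/2)}{\pi^2}\,q. \label{hyp}
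\end{equation}
\item Closed geodesics with the same winding number and the same polygon belong to the same isospectral torus. In particular there are only finitely many such tori in each homotopy class.
\item The closure in $C^\infty(\R/\ell\Z)$ of the set of initial velocities of closed geodesics, of arbitrary period, is the set of all $u$ for which $u-u_{xx}$ does not change sign.
\end{enumerate}
\end{theorem}

The set in (3) consists exactly of the initial velocities of the geodesics which exist for all times, see \cite{CE,McK1} and \cite[Theorem 1.2]{LLY}.

\begin{proof}
Statement (1) follows from Proposition \ref{prop convex}(3), together with (\ref{cond}) and (\ref{bounds}).

To prove (2), fix the polygon and let $\mathcal C\subset\mathcal S_J$ be the set where $\kappa_n=\pi k_n$ for all $n\in J$. By Proposition \ref{prop local} it is a one-dimensional manifold on which $v$ is a local coordinate. Let $(h,M)\in\mathcal C$. Let $M'\geq M$, and let $(h',M')$ be any solution of (\ref{compl}) with $\kappa_n^*=\pi k_n$. Denote the corresponding functions (\ref{W}) by $W$ and $W'$.

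We use Proposition \ref{prop convex}. The function $W$ is subharmonic, and $W'$ is harmonic off its own slits. On these slits $W\leq\pi k_ns=W'$, and $W\leq W'$ on the axes. Hence $W\leq W'$ everywhere. For $s\leq h_n$ this gives
\[
\pi k_ns=W(s,\pi n)\leq W'(s,\pi n)\leq\kappa_n's\leq\pi k_ns.
\]
Thus equality holds throughout, and $h_n'\geq h_n>0$. In particular $(h',M')\in\mathcal C$.

Taking $M'=M$ and using symmetry, we see that $M$ is injective on $\mathcal C$. By Proposition \ref{prop exist} its image is an interval. A continuous injection of a one-dimensional manifold into $\R$ is open, so $\mathcal C$ is homeomorphic to this interval. The locally injective function $v$ is then strictly monotonic on $\mathcal C$, and it takes the value $q\ell$ at most once. Finiteness follows from (\ref{hyp}).

For (3), one inclusion is contained in Theorem \ref{thm periodic}. For the other it suffices, by Proposition \ref{prop Hill}(1), to approximate a positive finite-gap momentum. By Proposition \ref{prop local} its spectrum is a limit of spectra in $\mathcal S_J$ for which all $\kappa_n/\pi$ and $v/\ell$ are rational. By Theorem \ref{thm periodic}, every momentum with such a spectrum generates a closed geodesic. In angle coordinates on the ovals, the first system in (\ref{Dub}) depends smoothly on the edges of the gaps. Keeping the initial angles fixed, we obtain from (\ref{trace}) an approximation in $C^\infty$.
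\end{proof}

For example, let $\ell=1$. Then (\ref{hyp}) shows that every closed geodesic with $q\leq18$ is a rigid rotation. For $u\equiv q$ one has $\kappa_1=2\pi q/(1+4\pi^2)$, which exceeds $\pi$ when $q\geq21$. Proposition \ref{prop exist} with $J=\{1\}$, $\kappa_1^*=\pi$ and $v^*=q$ therefore gives closed geodesics of genus one for every $q\geq21$.

\subsection{The number of closed geodesics}

To construct closed geodesics of large genus we need well separated lattice points just above a hyperbola.

\begin{proposition}\label{prop lattice}
Let $C_0\geq1$. There is $c>0$ such that for all large $Y$ one can find a set $\mathcal P\subset\N^2$ of at least $cY^{1/3}\log Y$ points with the following property. For each $(n,k)\in\mathcal P$ there is $b\geq1$ such that
\begin{equation}
\tfrac12\,bY^{1/3}\leq n\leq3\,bY^{1/3},\qquad 0<k-\frac Yn\leq\frac{10}b, \label{near}
\end{equation}
and every other point $(n',k')\in\mathcal P$ satisfies $|n'-n|>C_0b$.
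\end{proposition}

\begin{proof}
Let $b$ be a power of $16$ such that $n_0=bY^{1/3}\leq\frac12\sqrt Y$. The number of such $b$ is of order $\log Y$. For $x\in[n_0,2n_0]$ the slopes $Y/x^2$ fill an interval of length $3Y/(4n_0^2)\geq3$. This interval contains at least $c_1b^2Y/n_0^2=c_1Y^{1/3}$ reduced fractions $a/d$ with $b/2<d\leq b$, where $c_1>0$ is an absolute constant. Any two of them differ by at least $b^{-2}$. Since $2Y/x^3\leq2b^{-3}$, the corresponding points $x$ differ by at least $b/2$.

Within distance $b$ of such a point $x$, the hyperbola $k=Y/n$ lies above its tangent at $x$ by at most $8/b$. The lines $an+dk=j$, $j\in\Z$, are parallel to this tangent and have vertical spacing $1/d<2/b$. One of them lies above the tangent at a height in $(8/b,10/b]$. It contains a lattice point with $|n-x|\leq b$, and this point satisfies (\ref{near}).

Keeping only every $\lceil2C_0+5\rceil$-th point $x$, we obtain the required separation for fixed $b$. For different $b$ it follows from (\ref{near}) when $Y$ is large.
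\end{proof}

\begin{theorem}\label{thm count}
Let $N(q)$ be the number of isospectral tori of closed geodesics with winding number $q$, and let $g_{\max}(q)$ be the largest of their genera. If $\ell\leq3/2$, there are constants $c,C>0$ such that for all large $q$
\begin{gather*}
c\,q^{1/3}\log q\leq\log N(q)\leq C\,q^{1/3}\log q,\\
c\,q^{1/3}\log q\leq g_{\max}(q)\leq C\,q^{1/3}\log q.
\end{gather*}
The two lower bounds hold for every $\ell>0$.
\end{theorem}

\begin{proof}
\textit{Upper bounds.} Let $Y$ be the right-hand side of (\ref{hyp}). By Theorem \ref{thm class} it suffices to count convex polygons below the hyperbola $nk=Y$. Consider the vertices with $a\leq n<2a$, where $a\leq Y$ is a power of $2$. There are at most $Y$ choices for the first of them. The others are determined by the set of edge vectors $(i,-j)$, since the edges are ordered by slope. These vectors are distinct, with $i,j\geq1$, $\sum i\leq a$ and $\sum j\leq Y/a$. For any $\alpha,\beta>0$, the number of such sets is at most
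\[
e^{\alpha a+\beta Y/a}\prod_{i,j\geq1}\left(1+e^{-\alpha i-\beta j}\right)\leq\exp\Big(\alpha a+\frac{\beta Y}a+\frac1{\alpha\beta}\Big).
\]
With $\alpha=Y^{1/3}/a$ and $\beta=aY^{-2/3}$ this equals $\exp(3Y^{1/3})$. Every subset of such a set is again of this kind, so each set has at most $5Y^{1/3}$ elements. There are at most $1+\log_2Y$ values of $a$, and both upper bounds follow.

\textit{Lower bounds.} Now let $\ell$ be arbitrary, and put $Y=\varepsilon q$. The absolute constant $C_0$ and the constant $\varepsilon=\varepsilon(\ell)>0$ will be fixed below. Let $\mathcal P$ be the set from Proposition \ref{prop lattice}. We claim that for large $q$ every subset of $\mathcal P$ is the polygon of a closed geodesic with winding number $q$. This gives $N(q)\geq2^{|\mathcal P|}$ and $g_{\max}(q)\geq|\mathcal P|$, as required.

Let $\{(n,k_n):n\in J\}$ be such a subset. Proposition \ref{prop exist} provides a pair $(h,M)$ satisfying (\ref{compl}) with $\kappa_n^*=\pi k_n$, $v=q\ell$ and $M\geq q\ell\tanh(\ell/2)$. By (\ref{cond}) we only have to show that all $h_n$ are positive. Suppose that $h_n=0$ for some $n\in J$, and let $b$ be as in (\ref{near}). We shall construct a subharmonic minorant of $W$.

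Let $\Gamma(\vartheta)=\tan\vartheta$ for $\vartheta\leq\pi/4$ and $\Gamma(\vartheta)=1+2(\vartheta-\pi/4)$ for $\vartheta\geq\pi/4$. This function is convex, and $\Gamma\leq\min(3,\tan\vartheta)$ on $[0,\pi/2)$. Fix a smooth function $\chi$ with values in $[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. For $s\geq0$ and $\sigma\geq1$ put
\[
W_0=\pi^2Y\,\Gamma\Big(\arctan\frac s\sigma\Big)+\frac{11\pi}b\,s\,\chi\Big(\frac s\sigma\Big)\chi\Big(\frac{\sigma-\pi n}{\pi C_0b}\Big).
\]
The first term is subharmonic, being a convex function of a harmonic one. For $s<\sigma$ it equals $\pi^2Ys/\sigma$ and has the Laplacian $2\pi^2Ys/\sigma^3$. For large $Y$, the second term is supported where $s<\sigma$ and $C_0b\leq\sigma\leq4\pi bY^{1/3}$. Its Laplacian is therefore bounded in modulus by
\[
\frac{C_1s}{C_0^2b^3}\leq\frac{(4\pi)^3C_1}{C_0^2}\,\frac{Ys}{\sigma^3},
\]
where $C_1$ depends only on $\chi$. We fix $C_0$ so large that $W_0$ is subharmonic. For large $Y$ we also have $W_0\leq4\pi^2Y\min(1,s/\sigma)$.

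We compare $W_0$ and $W$ in the region $\sigma\geq1$. Both vanish for $s=0$. On an open slit with index $n'$, necessarily different from $n$, the second term of $W_0$ vanishes. There
\[
W_0\leq\frac{\pi Ys}{n'}\leq\pi k_{n'}s=W.
\]
The half-strip $s>0$, $0<\sigma<2$ contains no slit. In it, $W$ is at least $\pi M/4$ times the harmonic measure of the ray $\{s>\ell/2,\ \sigma=0\}$. On the line $\sigma=1$ this harmonic measure is positive, has a positive derivative at $s=0$, and tends to $\frac12$ as $s\to\infty$. Hence $W(s,1)\geq c_\ell\,q\min(1,s)$, with $c_\ell>0$ depending only on $\ell$. We fix $\varepsilon=c_\ell/(4\pi^2)$, so that $W_0\leq W$ for $\sigma=1$.

The maximum principle now gives $W_0\leq W$ for all $\sigma\geq1$. Differentiating with respect to $s$ at $(0,\pi n)$ and using (\ref{near}), we get
\[
\kappa_n\geq\frac{\pi Y}n+\frac{11\pi}b>\pi k_n.
\]
This contradicts (\ref{compl}) and completes the proof.
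\end{proof}

Since the length is comparable to $|q|$, summation over $q$ gives the following consequence for $\ell\leq3/2$. The logarithm of the number of tori of closed geodesics of length at most $L$, and the largest genus among them, are both of order $L^{1/3}\log L$.

\section{Conclusion}

We have shown that algebro-geometric solutions of the CH equation arise without any spectral assumption whenever velocity and pressure are periodic along a particle path. In particular, all closed geodesics of the $H^1$ metric are given by theta functions. On the standard circle their tori are labelled by convex lattice polygons. They are dense among the complete geodesics, and their number grows faster than any power of the length but more slowly than exponentially.

Several points are not settled here. Theorem \ref{thm class} and the upper bounds in Theorem \ref{thm count} are proved only for $\ell\leq3/2$. Some restriction is needed for the convexity statement: for $u\equiv1$ one has $\kappa=\omega/(1+\omega^2)$ with $\omega=2\sigma/\ell$, which is concave for $\omega<\sqrt3$. We have given necessary conditions and a large family of examples for the polygons which occur, but no explicit characterization. It would be interesting to know whether $\log N(q)/(q^{1/3}\log q)$ has a limit, and whether the periodic solutions with cusps can be counted in a similar way.

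\end{document}
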